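\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{url}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ktor}{k_{\mathrm{tor}}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{D}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Supports of principal divisors]{On the reconstruction of a curve from the supports of its principal divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Zariski topology of a curve does not determine the curve. We prove that it is enough to know, in addition, which open sets carry a non-constant invertible function. This holds for every smooth projective curve of genus at least two over any algebraically closed field of characteristic zero, and it strengthens Zilber's theorem on the abstract Jacobian. As a consequence we describe the absolute Galois group of $\Q$ by means of the automorphisms of a matroid.
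\end{abstract}
\maketitle

\section{Introduction}
Let $C$ be a smooth irreducible projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic zero, and let $J$ be its Jacobian.

\begin{D}
A finite set $S\subseteq C(k)$ is \emph{dependent} if it contains the support of a non-zero principal divisor, that is, if $C\setminus S$ carries a non-constant invertible function.

Two points $P$ and $Q$ belong to the same \emph{torsion packet} if the class of $P-Q$ is torsion.
\end{D}

A set is dependent exactly when its points are linearly dependent in $\Pic(C)\otimes\Q$. The dependent sets therefore define a matroid on $C(k)$.

Several theorems recover a variety from data which do not mention the addition of functions. F. Bogomolov and Y. Tschinkel \cite{BT}, and A. Cadoret and A. Pirutka \cite{CP}, reconstruct function fields of transcendence degree at least two from their Milnor $K$-theory. J. Koll\'ar, M. Lieblich, M. Olsson and W. Sawin \cite{KLOS} prove that, in characteristic zero, the Zariski topology alone determines a normal projective variety of dimension at least four; over uncountable fields dimension two suffices.

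These results exclude curves, whose topology is cofinite. For curves, B. Zilber \cite{Zil} proved that the abstract group $J(k)$, together with its subset $C(k)$, determines $k$ and $C$. This answered a conjecture of Bogomolov, Korotiaev and Tschinkel \cite{BKT}. Zilber's data amount to the full relation of linear equivalence, with all multiplicities. One would like a statement which, as in \cite{KLOS}, involves only subsets of the curve.

\begin{que}\label{question}
Do the dependent subsets of $C(k)$ determine the field $k$ and the curve $C$?
\end{que}

To our knowledge the answer was not known for any curve, even over $\mathbb{C}$. Two kinds of information are missing: the coefficients of a relation among points, and the distinction between principal divisors and torsion classes. We show that neither is needed.

\begin{thm}\label{main}
Let $C$ and $C'$ be smooth irreducible projective curves of genus at least $2$ over algebraically closed fields $k$ and $k'$ of characteristic zero. Let $\phi:C(k)\to C'(k')$ be a bijection such that a finite set $S$ is dependent if and only if $\phi(S)$ is. Then:
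\begin{enumerate}
\item\label{coeff} a divisor $\sum n_PP$ has torsion class if and only if $\sum n_P\phi(P)$ has torsion class;
\item\label{iso} there is a unique isomorphism of schemes $\sigma:C\to C'$ such that $\phi(P)$ and $\sigma(P)$ lie in the same torsion packet for every $P\in C(k)$.
\end{enumerate}
\end{thm}

The isomorphism $\sigma$ lies over an isomorphism between $k$ and $k'$. The conclusion is the best possible, since permuting the points of a torsion packet does not affect dependence. The theorem is false in genus $0$ and $1$: for instance, any isomorphism of abstract groups between two complex elliptic curves preserves principal divisors. It is also false over $\overline{\mathbb{F}}_p$, where any two points are dependent. We do not treat the other fields of positive characteristic.

Part \eqref{coeff} is proved in Sections \ref{seclin} and \ref{seccoeff}. We first show that $\phi$ comes from a linear map, up to an unknown scalar at each point. To compare the scalars we look for points which occur in no short relation other than those given by canonical divisors. This means avoiding countably many subvarieties, which over $\overline{\Q}$ is a diophantine problem. We solve it by imposing two unwanted relations at once along an auxiliary curve, so that the intersection becomes unlikely.

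Part \eqref{iso} is proved in Sections \ref{seccover} and \ref{sectors}. We construct a generically finite cover of $J\times J$ whose fibres satisfy a trace relation. A monodromy argument shows that this relation separates a fibre from the fibres over its torsion translates.

The main external results, recalled in Section \ref{ingredients}, are Zilber's theorem, the Hilbertianity of torsion fields, and the Zilber--Pink Conjecture for abelian varieties, recently proved in the preprint \cite{OAI}. The last one enters only in Proposition \ref{avoid}. It is not needed for complex curves (see Remark \ref{big}).

The theorem has the following consequence, proved in Section \ref{secaut}.

\begin{cor}\label{galois}
Let $C$ be a smooth geometrically irreducible projective curve of genus at least $2$ over $\Q$, with no non-trivial automorphism over $\overline{\Q}$. Let $G$ be the automorphism group of the matroid on $C(\overline{\Q})$, and let $G_0$ be the subgroup which maps each torsion packet to itself. Then $G/G_0\cong\Gal(\overline{\Q}/\Q)$.
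\end{cor}

\section{Preliminaries}

\subsection{Divisors and differentials}\label{divisors}
We refer to \cite{ACGH} for the facts collected here. We write $[D]$ for the class of a divisor, $\sim$ for linear equivalence and $K_C$ for the canonical class. We fix a point $O$ and use it to embed $C$ in $J$. Regular differentials on $C$ are linear forms on $\Lie J$. A tangent vector to $C$ at $P$ is denoted by $\dot P$ and regarded as an element of $\Lie J$. The tangent line at $P$ is the image of $P$ under the canonical map $C\to\mathbb{P}(\Lie J)$.

The divisor $\Theta\subseteq\Pic^{g-1}(C)$ of effective classes is stable under no non-zero translation. Let $E\in C^{(g-1)}$ be an effective divisor with $h^0(E)=1$. Up to scalars there is exactly one non-zero differential $\omega_E$ vanishing on $E$. The map $C^{(g-1)}\to\Theta$ is an isomorphism near $E$, and the tangent space there is $\ker\omega_E$. The Gauss map $E\mapsto[\omega_E]\in|K_C|$ is dominant and generically finite. The residual divisor $E^*=\dv\omega_E-E$ also has $h^0=1$ and defines the same differential. The map $E\mapsto E^*$ has derivative $-1$.

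Let $D$ be a canonical divisor which is generic over an algebraically closed field of definition $\Omega$ of $C$. It consists of $2g-2$ distinct points. If $C$ is not hyperelliptic, any $g-1$ of them have independent canonical images, and their Galois group over $\Omega(D)$ is the full symmetric group. If $C$ is hyperelliptic, with involution $\iota$, then $D$ is a sum of $g-1$ pairs $X+\iota X$, and the Galois group contains the transposition of each pair. In this case any $g$ distinct points of the canonical image are independent.

\begin{lem}\label{constant}
Let $D$ be as above. Let $E,E_1\leq D$ be effective divisors of the same degree, with $h^0(E)=1$. If $[E_1-E]\in J(\Omega)$, then $E_1=E$.
\end{lem}
\begin{proof}
Write $E_1-E=\sum c_XX$. If the transposition of $X$ and $Y$ belongs to the Galois group, then $(c_X-c_Y)[X-Y]=0$. Here $X$ and $Y$ are independent generic points, or $X$ is generic and $Y=\iota X$. In both cases $[X-Y]$ is not torsion, so $c_X=c_Y$.

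If $C$ is not hyperelliptic, all the $c_X$ are equal, and they have sum zero. If $C$ is hyperelliptic and some $c_X$ is negative, then $E\geq X+\iota X$, against $h^0(E)=1$. Hence in both cases all the $c_X$ vanish.
\end{proof}

\subsection{Curves with a general jet}
For an irreducible subvariety $Y$ of an abelian variety, let $A_Y$ be the abelian subvariety generated by $Y-Y$. For a smooth irreducible variety $T$, let $\mathcal{J}_e(T)$ be the variety of $e$-jets, that is, of morphisms $\mathrm{Spec}\,k[t]/(t^{e+1})\to T$. It is irreducible of dimension $(e+1)\dim T$.

\begin{lem}\label{jets}
Let $2\leq d\leq N$ and let $\mathrm{pr}:C^N\to C^d$ be the projection on the first $d$ factors. For every large $e$ there is a proper closed subset $\mathcal{E}\subset\mathcal{J}_e(C^d)$ with the following property. Let $Y\subseteq C^N$ be an irreducible subvariety such that $\mathrm{pr}(Y)$ is a curve whose smooth locus has an $e$-jet outside $\mathcal{E}$. Then, for general $x\in Y$, the map
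\[
d\mathrm{pr}:\ T_xC^N\cap\Lie A_Y\longrightarrow T_{\mathrm{pr}(x)}C^d
\]
is surjective.
\end{lem}
\begin{proof}
Let $\mathbb{G}$ be the disjoint union of the Grassmannians of subspaces of $\Lie J^N$. Consider the constructible set of pairs $(\Lambda,x)\in\mathbb{G}\times C^N$ for which $d\mathrm{pr}$ is not surjective on $T_xC^N\cap\Lambda$. By Noetherian induction it is a finite union of smooth locally closed subvarieties $\Sigma$ such that $\Sigma\to\mathbb{G}$ has constant rank, and such that the spaces
\[
\mathcal{D}_{(\Lambda,x)}=T_{(\Lambda,x)}\Sigma\cap(0\oplus\Lambda)\qquad\text{and}\qquad d\mathrm{pr}(\mathcal{D}_{(\Lambda,x)})
\]
have constant dimension on $\Sigma$. The second dimension is at most $d-1$.

On each fibre of $\Sigma\to\mathbb{G}$, the distribution $\mathcal{D}$ is the common kernel of closed $1$-forms, so it is integrable. By the constant rank theorem, the formal leaf through a point of $\Sigma$ is mapped by $\mathrm{pr}$ into a smooth formal subvariety of dimension at most $d-1$. The $e$-jets tangent to $\mathcal{D}$ form a subvariety of $\mathcal{J}_e(\Sigma)$, and each of them lies in the leaf through its base point. Their image in $\mathcal{J}_e(C^d)$ thus has dimension at most $\dim\Sigma+e(d-1)$. For $e\geq\dim\Sigma$ this is less than $(e+1)d$. We let $\mathcal{E}$ be the union of the closures of these images.

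Suppose that the conclusion fails for $Y$. Then $\{\Lie A_Y\}\times Y^\circ$ lies in one of the $\Sigma$, for some dense open $Y^\circ\subseteq Y$, and it is tangent to $\mathcal{D}$. After shrinking $Y^\circ$, the map $Y^\circ\to\mathrm{pr}(Y^\circ)$ is a smooth morphism onto a smooth curve, so every jet of this curve lifts to $Y^\circ$. Hence all the $e$-jets of the smooth locus of $\mathrm{pr}(Y)$ lie in $\mathcal{E}$, a contradiction.
\end{proof}

\subsection{Main ingredients}\label{ingredients}

\subsubsection{The Zilber--Pink theorem}
For an irreducible subvariety $X$ of an abelian variety, let $H_X$ be the smallest torsion coset containing $X$. A component $Z$ of $X\cap H$, where $H\subseteq H_X$ is a torsion coset, is \emph{atypical} if $\dim Z>\dim X+\dim H-\dim H_X$. The next theorem is proved over $\overline{\Q}$ in \cite{OAI}. The general case was reduced to that one by F. Barroero and G. Dill \cite{BD}.

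\begin{thm}[OpenAI; Barroero, Dill]\label{ZP}
An irreducible subvariety of an abelian variety over an algebraically closed field of characteristic zero has only finitely many maximal atypical subvarieties.
\end{thm}

We use it in the following form. The passage to groups of finite rank is the one used by R. Pink in \cite{Pink}.

\begin{cor}\label{dominant}
Let $Y\subseteq J^N$ be irreducible and let $\Gamma\subseteq J(k)$ be a subgroup of finite rank. There is a proper closed subset $Y_0\subset Y$ with the following property. If $y\in Y\setminus Y_0$ and $\pi:J^N\to J^2$ is a homomorphism with $\pi(y)\in\Gamma^2$, then $\dim\pi(Y)=\dim\pi(A_Y)$.
\end{cor}
\begin{proof}
Choose $\gamma\in J^l$ whose coordinates span $\Gamma\otimes\Q$, and put $X=Y\times\{\gamma\}$. If $\pi(y)\in\Gamma^2$, then $(y,\gamma)$ lies in the kernel of a homomorphism $h(u,w)=n\pi(u)-\mu(w)$ with $n\geq1$. Let $H$ be the component of $H_X\cap\ker h$ through $(y,\gamma)$. Since $h(H_X)$ contains a translate of $\pi(A_Y)$, the codimension of $H$ in $H_X$ is at least $\dim\pi(A_Y)$. On the other hand $X\cap H$ has dimension at least $\dim Y-\dim\pi(Y)$ at $(y,\gamma)$. So if $\dim\pi(Y)<\dim\pi(A_Y)$, the point $(y,\gamma)$ lies on an atypical subvariety. These are proper subvarieties of $X$, and Theorem \ref{ZP} gives $Y_0$.
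\end{proof}

\subsubsection{Zilber's theorem}
The following is the characteristic zero case of the main result of \cite{Zil}. See also \cite{Cas} for the trichotomy theorem behind it.

\begin{thm}[Zilber]\label{zilber}
Let $C\subset J$ and $C'\subset J'$ be curves as in Theorem \ref{main}, each embedded in its Jacobian by means of a base point. Let $\psi:J(k)\to J'(k')$ be an isomorphism of abstract groups with $\psi(C(k))=C'(k')$. Then $\psi$ is the composition of the map induced by a field isomorphism $k\to k'$ and an isomorphism of abelian varieties over $k'$.
\end{thm}

\subsubsection{Torsion points}
Torsion packets are finite by a theorem of M. Raynaud \cite{Ray}, and $J(k)$ has infinite rank by a theorem of G. Frey and M. Jarden \cite{FJ}. We also need a special case of \cite{BFW}.

\begin{thm}[Bary-Soroker, Fehm, Wiese]\label{hilb}
Let $A$ be an abelian variety over a finitely generated field $k_0$ of characteristic zero. The field generated over $k_0$ by the torsion points of $A$ is Hilbertian.
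\end{thm}

\section{From dependent sets to a linear map}\label{seclin}
From now on $\phi$ is as in Theorem \ref{main}, and we extend it linearly to divisors. Put $V=\Pic(C)\otimes\Q$ and $V'=\Pic(C')\otimes\Q$. For a finite set of points $S$, let $\spn{S}$ be the subspace spanned by their classes. By hypothesis $\dim\spn{S}=\dim\spn{\phi S}$ for all $S$. Consequently $\phi$ also preserves the numbers $\dim(\spn{S}\cap\spn{T})$.

As in \cite{BT} and \cite{KLOS}, we shall apply the fundamental theorem of projective geometry. The points of the curve give only a small part of $\mathbb{P}(V)$, and we reach the other lines by Hilbert irreducibility.

\begin{lem}\label{cut}
Let $W\subset V$ be a subspace of finite dimension and let $\ell\subseteq W$ be a line. There is a finite set $S\subset C(k)$ with $\spn{S}\cap W=\ell$.
\end{lem}
\begin{proof}
Let $\ell$ be spanned by the class of a divisor $D$. Since $V$ has infinite dimension, there is a point $P$ with $[P]\notin W$. Choose a finitely generated field $k_0\subset k$ over which $C$, $P$, $D$ and a set of divisors spanning $W$ are defined. For large $n$ the system $|D+nP|$ contains a pencil over $k_0$ without base points. By Hilbert's theorem some member $D_1$ is a single Galois orbit.

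Let $S$ consist of $P$ and the points of $D_1$. Then $\ell\subseteq\spn{S}$. An element of $\spn{S}\cap W$ equals its Galois average, so it lies in $\Q[P]+\Q[D_1]=\Q[P]+\ell$. This space meets $W$ in $\ell$.
\end{proof}

\begin{propo}\label{linear}
There are a linear isomorphism $\Phi:V\to V'$ and non-zero rational numbers $\lambda_P$ such that $\Phi[P]=\lambda_P[\phi P]$ for all $P\in C(k)$.
\end{propo}
\begin{proof}
Let $\ell\subset V$ be a line. By Lemma \ref{cut} there are finite sets $S_1,S_2,\dots$ with
\[
\spn{S_i}\cap\big(\spn{S_1}+\dots+\spn{S_{i-1}}\big)=\ell\qquad\text{for all } i\geq2.
\]
The spaces $\spn{S_i}/\ell$ are then independent. It follows that a subspace of finite dimension contains $\ell$ if and only if it has non-zero intersection with every $\spn{S_i}$.

Put $U_i=\spn{\phi S_i}$ and $\ell'=U_1\cap U_2$, which is a line. For $i\geq3$, the line $U_i\cap(U_1+\dots+U_{i-1})$ contains the lines $U_i\cap U_1$ and $U_i\cap U_2$, so it equals $\ell'$. Thus $\ell'$ and the $U_i$ satisfy the same conditions as $\ell$ and the $\spn{S_i}$. We deduce that, for every finite set $S$,
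\begin{equation}\label{lines}
\ell\subseteq\spn{S}\quad\Longleftrightarrow\quad\ell'\subseteq\spn{\phi S}.
\end{equation}
No other line satisfies \eqref{lines}, since it would lie in $U_1\cap U_2$. By symmetry, $\ell\mapsto\ell'$ is a bijection $\mathbb{P}(V)\to\mathbb{P}(V')$. It sends $\spn{P}$ to $\spn{\phi P}$.

Now take three lines $\ell_1,\ell_2,\ell_3$, with sum $W$. Choose $T_1$ with $\spn{T_1}\cap W=\ell_1$, and then $T_2$ with $\spn{T_2}\cap(W+\spn{T_1})=\ell_2$. We get $\spn{T_1\cup T_2}\cap W=\ell_1+\ell_2$. Therefore $\ell_3\subseteq\ell_1+\ell_2$ if and only if every $\spn{S}$ containing $\ell_1$ and $\ell_2$ contains $\ell_3$. By \eqref{lines}, our bijection and its inverse preserve collinearity. As $\Q$ has no non-trivial automorphism, the fundamental theorem of projective geometry \cite[Chapter III]{Baer} shows that the bijection is induced by a linear isomorphism.
\end{proof}

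\section{Points with no unexpected relations}\label{seccoeff}
Fix an integer $m$ with $1\leq m\leq g-1$ and a subspace $W\subset V$ of finite dimension containing $[O]$.

By Section \ref{divisors}, there is a dense open set of tuples $p=(P_1,\dots,P_m)\in C^m$ whose canonical images are independent and span a space meeting the canonical curve as follows.
\begin{itemize}
\item[-] If $C$ is hyperelliptic or $m<g-1$, it contains no further point of the canonical curve.
\item[-] Otherwise it cuts out $2g-2$ distinct points, any $g-1$ of which are independent.
\end{itemize}
We call these tuples \emph{regular}.

\begin{D}
A \emph{short relation} through a regular tuple $p$ is a relation
\[
\sum_{i=1}^m a_i[P_i]+\sum_{j=1}^s b_j[Q_j]\in W,\qquad 0\leq s\leq m,
\]
with non-zero integer coefficients, in which all $m+s$ points are distinct. It is \emph{standard} if $s=m$ and one of the following holds:
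\begin{itemize}
\item[-] the divisor $\sum P_i+\sum Q_j$ is canonical and all the coefficients are equal;
\item[-] $C$ is hyperelliptic and, after reordering, $Q_i=\iota P_i$ and $b_i=a_i$ for all $i$.
\end{itemize}
\end{D}

The next proposition is close in spirit to the problems on sections with few zeros discussed in \cite{KLOS}. For an earlier use of unlikely intersections to avoid countably many subvarieties over $\overline{\Q}$, see \cite{MZ}.

\begin{propo}\label{avoid}
Let $T$ be an irreducible variety and let $\tau_1,\dots,\tau_n:T\to C^m$ be dominant morphisms. There is a point $z\in T(k)$ such that, for every $i$, the tuple $\tau_i(z)$ is regular and all the short relations through it are standard.
\end{propo}
\begin{proof}
After shrinking $T$, we may assume that $T$ and the $\tau_i$ are smooth and that all the values of the $\tau_i$ are regular. Suppose that for every $z\in T(k)$ there is a non-standard short relation through some $\tau_i(z)$.

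\smallskip
We first choose an auxiliary curve. Apply Lemma \ref{jets} with $d=2m$ and every $N$ between $2m$ and $4m$, using a common $e\geq 1$. Let $\mathcal{E}$ be the union of the resulting sets and of the constant jets. The maps $\tau_i\times\tau_j:T^2\to C^{2m}$ are smooth, so some $e$-jet of $T^2$ is sent outside $\mathcal{E}$ by all of them. This jet is induced by a morphism $Z\to T^2$ from a smooth irreducible curve: in \'etale coordinates, one pulls back a polynomial map from the affine line. For all $i$ and $j$, the image of $Z$ under $\tau_i\times\tau_j$ is then dense in a curve $Z_{ij}$ whose smooth locus has a jet outside $\mathcal{E}$.

Each point of $Z(k)$ gives two points of $T(k)$, and hence two non-standard short relations. We list their points as
\[
y=(p,\tilde p,q,\tilde q)\in C^N,\qquad N=2m+s+\tilde s,
\]
where $(p,q)$ are the points of the first relation and $(\tilde p,\tilde q)$ those of the second. For infinitely many points of $Z(k)$ the indices $i,j$ and the lengths $s,\tilde s$ are the same. The Zariski closure of the corresponding points $y$ has a component $Y$ with $\mathrm{pr}(Y)=Z_{ij}$, and the points $y$ lying on $Y$ are dense in it.

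Let $\Gamma$ be the group of points of $J(k)$ whose image in $V$ lies in $W$. For each $y$, the coefficients of the two relations define a homomorphism $\pi:J^N\to J^2$ with $\pi(y)\in\Gamma^2$. By Corollary \ref{dominant} we can fix one such $y\in Y$ for which
\begin{equation}\label{onto}
\dim\pi(Y)=\dim\pi(A_Y).
\end{equation}

\smallskip
We now pass to tangent spaces. For general $x\in Y$, put
\[
\mathcal{K}=T_xC^N\cap\Lie A_Y,\qquad\mathcal{K}_0=\mathcal{K}\cap\ker d\pi.
\]
By \eqref{onto} and generic smoothness, $d\pi(T_xY)=d\pi(\Lie A_Y)$. Since $T_xY\subseteq\mathcal{K}$, this gives $\mathcal{K}=T_xY+\mathcal{K}_0$. The map $d\mathrm{pr}$ is surjective on $\mathcal{K}$ by Lemma \ref{jets}, and it sends $T_xY$ to a line. Hence $d\mathrm{pr}(\mathcal{K}_0)$ has codimension at most one in the tangent space of $C^m\times C^m$. Such a subspace surjects onto at least one of the two factors. As $Y$ is irreducible, we may assume that this is the first factor for all general $x$.

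Let $P_i$ and $Q_j$ be the coordinates of $x$ belonging to the first relation, and let $a_i,b_j$ be the coefficients of that relation at $y$. These points are distinct, and $(P_1,\dots,P_m)$ is regular. We have shown that any choice of tangent vectors $\dot P_i$ extends to an element of $\mathcal{K}$ satisfying
\begin{equation}\label{tangent}
\sum a_i\dot P_i+\sum b_j\dot Q_j=0.
\end{equation}
So the canonical images of the $P_i$ lie in the span of those of the $Q_j$. This forces $s=m$. Moreover the images of the $Q_j$ are independent and span the same space as those of the $P_i$.

Suppose that $C$ is not hyperelliptic. Regularity implies that $m=g-1$ and that $\sum P_i+\sum Q_j$ is canonical. This holds on all of $Y$, so $\sum\dot P_i+\sum\dot Q_j=0$ on $\Lie A_Y$. Fix $i$, and choose $\dot P_i\neq0$ and the other $\dot P_l$ equal to zero. Every $\dot Q_j$ is then non-zero, because any $g-1$ of the points are independent. From \eqref{tangent} we get $\sum_j(b_j-a_i)\dot Q_j=0$, so $b_j=a_i$ for all $i$ and $j$.

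Suppose that $C$ is hyperelliptic. After reordering, $Q_i=\iota P_i$ on all of $Y$. Hence $\dot P_i+\dot Q_i=0$ on $\Lie A_Y$, and \eqref{tangent} gives $a_i=b_i$.

In both cases the first relation at $y$ is standard, which is a contradiction.
\end{proof}

\begin{remark}\label{big}
If $k$ has infinite transcendence degree, Theorem \ref{ZP} is not needed. Choose an algebraically closed subfield of finite transcendence degree over which all the data and all the points of $\Gamma$ are defined, and take $z$ generic over it. The locus $Y$ of the points of a short relation through $\tau_i(z)$ then dominates $C^m$, and \eqref{tangent} holds on $T_xY$. The last part of the proof applies unchanged.
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{main} part \eqref{coeff}}]
By symmetry we may assume that the genus $g'$ of $C'$ is at most $g$. Take $\Phi$ as in Proposition \ref{linear}. The linear form $\lambda=\deg\circ\,\Phi$ satisfies $\lambda[P]=\lambda_P$. It is enough to prove that every $\lambda_P$ equals
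\[
\lambda_0=\lambda(K_C)/(2g-2).
\]
Put $m=g'-1$ and let $W$ be spanned by $[O]$ and $\Phi^{-1}(K_{C'})$.

Let $p=(P_1,\dots,P_m)$ be a regular tuple through which all short relations are standard. Some effective canonical divisor of $C'$ contains $\phi P_1,\dots,\phi P_m$. Write it as $\sum n_X\phi X$, so that $\sum n_X=2m$. Then
\[
\sum n_X\lambda_X^{-1}[X]=\Phi^{-1}(K_{C'})\in W.
\]
After clearing denominators this is a short relation through $p$, so it is standard. In particular it has $2m$ distinct points, and each $n_X$ is $1$. It follows that $\lambda_X$ is constant on a canonical divisor containing $P_1$, or on the pair $P_1+\iota P_1$. Both divisors have class in $\Q K_C$, and so $\lambda_{P_1}=\lambda_0$.

Now let $P$ be any point. Choose a morphism $C\to\mathbb{P}^1$, of some degree $n$, having $nP$ as a fibre. Its Galois closure $\widetilde C$ has non-constant maps $\rho_1,\dots,\rho_n$ to $C$ with $\sum\rho_i(w)\sim nP$ for every $w\in\widetilde C$. Apply Proposition \ref{avoid} to $T=\widetilde C\times C^{m-1}$ and $\tau_i=\rho_i\times\mathrm{id}$. We obtain a point $w$ with $\lambda_{\rho_i(w)}=\lambda_0$ for all $i$. Since $\lambda$ is linear, $\lambda_P=\lambda_0$.
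\end{proof}

\section{A cover of the square of the Jacobian}\label{seccover}
Consider the varieties of dimension $2g$
\[
\mathcal{X}=C\times C\times C^{(g-1)}\times C^{(g-1)},\qquad B=\Pic^{g+1}(C)\times\Pic^{g-1}(C),
\]
and the morphism
\[
\Psi:\mathcal{X}\to B,\qquad (P,Q,E,F)\mapsto\big([P+Q+E],\,[P-Q+F]\big).
\]
For $u=(P,Q,E,F)$ we write $P(u)=P$ and $D(u)=P+Q+E$.

In this section $\Omega$ is an algebraically closed field of definition of $C$. Points are taken in an algebraically closed extension of $\Omega$ of infinite transcendence degree. A class $L$ of degree $g+1$ which is generic over $\Omega$ defines a pencil without base points. Two members of $|L|$ which are generic and independent over $\Omega(L)$ will be called a \emph{generic pair}. All generic pairs are conjugate over $\Omega$.

We study the branch divisor of $\Psi$ through its Gauss map, as A. Andreotti \cite{And} did for the theta divisor.

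\begin{propo}\label{fold}
The morphism $\Psi$ is dominant. For every generic pair $(D_1,D_2)$ there are a generic point $b$ of $B$ and points $u_1,u_2\in\Psi^{-1}(b)$ with $D(u_i)=D_i$ and with the following property. Some automorphism of $\overline{\Omega(b)}$ over $\Omega(b)$ exchanges $u_1$ and $u_2$ and fixes every other point of
\[
\bigcup_{t\in J(\Omega)^2}\Psi^{-1}(b+t).
\]
\end{propo}
\begin{proof}
A pair of differentials $(\omega,\eta)$ is a cotangent vector of $B$. Put $\alpha=\omega+\eta$ and $\beta=\omega-\eta$. The pair annihilates the image of $d\Psi$ at $u=(P,Q,E,F)$ if and only if
\begin{equation}\label{conormal}
\dv\omega\geq E,\qquad\dv\eta\geq F,\qquad\alpha(P)=0,\qquad\beta(Q)=0.
\end{equation}

\smallskip
\emph{Existence of a fold.} Take $(\omega,\eta)$ general, and choose $u$ satisfying \eqref{conormal} with $h^0(E)=h^0(F)=1$. Note that $\omega$ vanishes at neither $P$ nor $Q$. Near $u$ we let $\omega_E$ and $\omega_F$ vary regularly, with values $\omega$ and $\eta$ at $u$, and we put $f=\omega_F/\omega_E$. Modulo the tangent spaces of the last two factors of $\mathcal{X}$, the derivative of $\Psi$ is
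\[
(\dot P,\dot Q)\mapsto\big(\omega_E(\dot P+\dot Q),\ \omega_F(\dot P-\dot Q)\big).
\]
So the Jacobian determinant of $\Psi$ is a unit times $G=f(P)+f(Q)$. This is not identically zero, and $\Psi$ is dominant. At $u$ the kernel of $d\Psi$ is spanned by the vector $\xi$ with
\[
\omega(\dot P)=1,\qquad\omega(\dot Q)=-1,\qquad\dot E=-\dot P-\dot Q,\qquad\dot F=\dot Q-\dot P.
\]

The point $u^*=(P,Q,E^*,F^*)$ also satisfies \eqref{conormal}, and the same formulas give its kernel vector $\xi^*$. Passing to residual divisors preserves $G$ and has derivative $(1,1,-1,-1)$. Therefore the contributions of $\dot E$ and $\dot F$ cancel in the sum $dG(\xi)+dG(\xi^*)$. Using $\eta/\omega=(\alpha-\beta)/(\alpha+\beta)$, we find
\[
dG(\xi)+dG(\xi^*)=8\,\frac{d(\alpha/\beta)}{\beta}(P)+8\,\frac{d(\beta/\alpha)}{\alpha}(Q).
\]
Both terms are non-zero, because $\alpha$ and $\beta$ have simple zeros. Replacing $\alpha$ by $c\alpha$ multiplies them by $c$ and $c^{-2}$ respectively. So their sum is non-zero for general $(\omega,\eta)$.

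Thus at $u$ or at $u^*$ the Jacobian determinant has non-zero derivative along the kernel. At such a point $\Psi$ is a fold: in suitable formal coordinates it is $(x_1,x_2,\dots)\mapsto(x_1^2,x_2,\dots)$. We obtain an irreducible divisor $\mathcal{R}\subset\mathcal{X}$ whose generic point $u$ is a fold point of the above kind, with $(\omega:\eta)$ generic over $\Omega$. Its image $\mathcal{B}=\Psi(\mathcal{R})$ is a divisor, and $(\omega,\eta)$ is conormal to $\mathcal{B}$ at $\Psi(u)$.

\smallskip
\emph{Uniqueness of the critical point.} Let $t\in J(\Omega)^2$ and let $v=(P_1,Q_1,E_1,F_1)$ be a critical point of $\Psi$ with $\Psi(v)=\Psi(u)+t$. We claim that $v=u$, and hence $t=0$.

The morphism $\Psi$ is finite over the generic point of any divisor. So $v$ is the generic point of a divisor which dominates $\mathcal{B}+t$. The image of $d\Psi$ at $v$ contains the tangent hyperplane of $\mathcal{B}+t$, and therefore equals it. Thus $v$ satisfies \eqref{conormal} for the same pair $(\omega,\eta)$. Moreover
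\[
[P_1-P]+[Q_1-Q]+[E_1-E]\quad\text{and}\quad[P_1-P]-[Q_1-Q]+[F_1-F]
\]
belong to $J(\Omega)$.

The class $[E_1-E]$ is therefore algebraic both over $\Omega([\omega])$ and over $\Omega([\alpha],[\beta])$. The point $[\omega]$ is generic on the line of $|K_C|$ through $[\alpha]$ and $[\beta]$. Conjugating over the algebraic closure of $\Omega([\alpha],[\beta])$, we see that $[E_1-E]$ is also algebraic over a second, independent, generic point of this line. These two points are independent over $\Omega$, so $[E_1-E]\in J(\Omega)$. In the same way $[F_1-F]\in J(\Omega)$. Then $[P_1-P]$ and $[Q_1-Q]$ are algebraic over each of the independent points $[\alpha]$ and $[\beta]$, so they too lie in $J(\Omega)$. Lemma \ref{constant}, applied four times, proves the claim.

Let $b$ be a generic point of $B$ and consider an inertia group at $\mathcal{B}$ in the absolute Galois group of $\Omega(b)$. By the claim, it acts trivially on $\Psi^{-1}(b+t)$ for $t\neq0$. On $\Psi^{-1}(b)$ it acts through the transposition of the two points $u_1,u_2$ which come together along $\mathcal{R}$.

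\smallskip
\emph{The pair $(D(u_1),D(u_2))$ is generic.} We have $\dot F\neq0$ for the vector $\xi$, since $\omega(\dot F)=-2$. The Gauss map is \'etale at $F$, as $\eta$ is generic. So $[\omega_F]$ has non-zero derivative along the kernel of the fold, and is not invariant under $x_1\mapsto-x_1$. Hence the differentials $\eta_1,\eta_2$ attached to the last coordinates of $u_1,u_2$ are not proportional.

Write $b=(L,M)$, and move $M$ by a tangent vector $\dot M$ while keeping $L$ fixed. As $\Psi$ is \'etale at $u_i$, this determines a motion of $u_i$. Its first three components all vanish exactly when $\dot M\in\ker\eta_i$. Since $D(u_i)$ is reduced, its derivative in the pencil $|L|$ is a non-zero multiple of $\eta_i(\dot M)$. The map $M\mapsto(D(u_1),D(u_2))\in|L|^2$ therefore has rank two, and the pair is generic. As all generic pairs are conjugate, the proposition follows.
\end{proof}

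The fibres of $\Psi$ satisfy the following trace relation.

\begin{lem}\label{trace}
There are integers $r\geq1$, $\mu$, $\nu$ and a divisor $\Delta$ over $\Omega$ with the following property. For every $u\in\mathcal{X}$, with $\Psi(u)=(L,M)$, there are points $v_1=u,v_2,\dots,v_r$ of $\Psi^{-1}(L,M)$, not necessarily distinct, such that
\[
\sum_{j=1}^r[P(v_j)]=\mu L+\nu M+[\Delta].
\]
\end{lem}
\begin{proof}
Let $r$ be the degree of $\Psi$. Summing $[P(v)]$ over a general fibre defines a rational map $B\to\Pic^r(C)$. It is a morphism, given up to translation by two endomorphisms $\mu,\nu$ of $J$.

To see that these are integers we may work over $\mathbb{C}$. The induced map $H^1(C)\to H^1(B)=H^1(C)^2$ is $\Psi_*\circ P^*$. An orientation-preserving homeomorphism of $C$ acts on $\mathcal{X}$ and on the exterior algebra $H^*(B)$. The actions preserve the fundamental classes and commute with $\Psi^*$ and $P^*$, hence also with $\Psi_*\circ P^*$. Such homeomorphisms induce all of $\mathrm{Sp}_{2g}(\mathbb{Z})$ on $H^1(C)$, so $\mu$ and $\nu$ are scalars by Schur's lemma.

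Finally, take the closure in $\mathcal{X}^r$ of the set of all orderings of general fibres. It surjects onto the first factor, and its points satisfy the required identities.
\end{proof}

\section{From torsion classes to linear equivalence}\label{sectors}
Let $\Psi'$ be the analogue of $\Psi$ for $C'$, and let $r,\mu,\nu,\Delta'$ be given by Lemma \ref{trace} for $C'$ over $k'$. Choose a finitely generated field $k_0\subset k$ over which $C$, $O$ and the points of $\phi^{-1}\Delta'$ are defined. Let $\ktor$ be generated over $k_0$ by the torsion points of $J$.

To have generic points at our disposal we use ultrapowers, denoted by a star, with respect to a non-principal ultrafilter on $\mathbb{N}$. The fields $k^*$ and $k'^*$ are algebraically closed, and $\phi$ extends to a bijection $C(k^*)\to C'(k'^*)$. Let $\Omega$ be the algebraic closure of $\ktor^*$ in $k^*$. For a divisor $D$ over $k^*$, part \eqref{coeff} of Theorem \ref{main} and \L o\'s's theorem give
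\begin{equation}\label{transfer}
\phi D\sim0\quad\Longrightarrow\quad[D]\in J(\Omega).
\end{equation}

Put $U=C(k^*)\setminus C(\Omega)$. A sequence of points of $C(k)$ defines a point of $U$ if and only if their degrees over $\ktor$ tend to infinity along the ultrafilter; a transcendental point counts as having infinite degree.

The field $k^*$ has infinite transcendence degree over $\Omega$. Indeed, by Theorem \ref{hilb} all finite extensions of $\ktor$ are Hilbertian. So for each $n$ there are algebraic elements $x_{n,1},x_{n,2},\dots$, each of degree at least $n$ over the field generated over $\ktor$ by the previous ones. The elements $(x_{n,j})_n$ of $k^*$, for $j\geq 1$, are algebraically independent over $\ktor^*$.

\begin{lem}\label{pairs}
The curves $C$ and $C'$ have the same genus, and $\phi D_1\sim\phi D_2$ for every generic pair $(D_1,D_2)$.
\end{lem}
\begin{proof}
Let $g'$ be the genus of $C'$. Every class of degree $g'$ on $C'$ is effective. By \eqref{transfer}, every class of degree $g'$ on $C$ over $k^*$ is effective up to an element of $J(\Omega)$. Applying this to a generic class gives $g'\geq g$. By symmetry $g'=g$.

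Take $b=(L,M)$, $u_1$ and $u_2$ as in Proposition \ref{fold}. Apply Lemma \ref{trace} on $C'$ to the point $\phi u_1$, and write the resulting points as $\phi v_1,\dots,\phi v_r$, with $v_1=u_1$. By \eqref{transfer},
\[
\Psi(v_j)\in b+J(\Omega)^2,\qquad\sum_j[P(v_j)]\in\mu L+\nu M+[\phi^{-1}\Delta']+J(\Omega).
\]
In particular the last sum is rational over $\Omega(b)$. Let $n_i$ be the number of indices $j$ with $v_j=u_i$. The automorphism of Proposition \ref{fold} gives
\[
(n_1-n_2)\,[P(u_1)-P(u_2)]=0.
\]
The points $P(u_1)\in D_1$ and $P(u_2)\in D_2$ are generic and independent, so their difference is not torsion. Hence $n_2=n_1\geq1$. This shows that $\phi u_2$ lies in the same fibre of $\Psi'$ as $\phi u_1$, and in particular $\phi D_1\sim\phi D_2$.
\end{proof}

The next step is a group chunk argument in the manner of A. Weil \cite{Weil}.

\begin{lem}\label{chunk}
There is a homomorphism $\psi:\Pic(C_{k^*})\to\Pic(C'_{k'^*})$ with $\psi[P]=[\phi P]$ for all $P\in U$. It maps $\Pic(C)$ into $\Pic(C')$, and $\psi[P]-[\phi P]$ is torsion for all $P\in C(k)$.
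\end{lem}
\begin{proof}
For a generic class $x$ of degree $g$, let $D_x$ be its unique effective divisor and put $\theta(x)=[\phi D_x]$. If $x$, $P$, $Q$ are generic and independent over $\Omega$, then $D_x+P$ and $D_{x+[P-Q]}+Q$ form a generic pair. Lemma \ref{pairs} gives
\begin{equation}\label{step}
\theta(x+[P-Q])=\theta(x)+[\phi P-\phi Q].
\end{equation}
Let $D=\sum(P_i-Q_i)$ be a principal divisor supported on $U$. Choose a point $X$ generic over $\Omega$ and all the $P_i,Q_i$. Then choose $x$ generic over $\Omega$ and all these points. Applying \eqref{step} in turn to the differences $P_i-X$ and $X-Q_i$, we get $\theta(x)=\theta(x)+[\phi D]$. So $\phi D$ is principal.

Every class $x$ is represented by a difference $D_1-D_2$ of effective divisors supported on $U$: take $D_2$ generic of large degree, and then $D_1$ generic in $|x+D_2|$. We can therefore define $\psi(x)=[\phi D_1-\phi D_2]$.

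Suppose that $x\in\Pic(C)$, and fix the degree of $D_2$. Let $\mathcal{V}_d\subseteq\Pic(C')$ be the set of classes $[\phi D_1-\phi D_2]$ coming from such representations over $k$ in which all points have degree at least $d$ over $\ktor$. By \L o\'s's theorem these nested sets are non-empty. If each of them had two elements, we would obtain two representations supported on $U$ with different images. So $\mathcal{V}_d$ has a single element for large $d$, and this element is $\psi(x)$. The last assertion now follows from part \eqref{coeff} of Theorem \ref{main}.
\end{proof}

\begin{lem}\label{effective}
Let $x$ be a class of degree one on $C_{k^*}$. If $\psi(x)$ is effective, then so is $x$.
\end{lem}
\begin{proof}
Write $\psi(x)=[\phi P]$ and suppose that $x$ is not effective. Let $\Omega_1$ be the algebraic closure of $\Omega(x,P)$. Choose $E=X_1+\dots+X_{g-1}$, where the $X_i$ are generic and independent over $\Omega_1$, and where $h^0(\phi P+\phi E)=1$. This can be done one point at a time, since the last condition excludes finitely many choices at each step.

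Let $D$ be an effective divisor in the class $x+[E]$. Suppose that a point $Q$ of $D$ lies in $C(\Omega_1)$. Then translation by $x-[Q]$ maps the generic point $[E]$ of $\Theta$ into $\Theta$, so it stabilises $\Theta$. This gives $x=[Q]$, which we excluded. Hence $D$ is supported on $U$ and does not contain $P$. But then $\phi D\sim\phi P+\phi E$, and the choice of $E$ forces $D=P+E$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} part \eqref{iso}}]
The homomorphism $\psi$ preserves degrees. If $\psi(x)=0$, then $x+[P]$ is effective for all $P\in U$, by Lemma \ref{effective}. So $x$ stabilises $C$, hence also $\Theta$, and $x=0$. Thus $\psi$ is injective.

Consider its restriction $\psi:\Pic(C)\to\Pic(C')$. Since the genera are equal, it is bijective on the $n$-torsion for every $n$. Modulo torsion it is the map induced by $\phi$, which is bijective by part \eqref{coeff}. So the restriction is an isomorphism.

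By Lemma \ref{effective}, $\psi^{-1}$ maps $C'(k')$ injectively into $C(k)$. For each torsion packet $S$ of $C$, it maps the packet $\phi(S)$ into $S$. Packets are finite, so $\psi$ induces a bijection $\sigma:C(k)\to C'(k')$. We apply Theorem \ref{zilber} with base points $O$ and $\sigma(O)$, and conclude that $\sigma$ comes from an isomorphism of schemes. By Lemma \ref{chunk}, $\sigma(P)-\phi(P)$ has torsion class for all $P$.

For uniqueness, let $\rho$ be an automorphism of the scheme $C$ which maps each packet to itself. If the packet of $P$ has more than one point, then $P\in C\cap(C+t)$ for a non-zero torsion point $t$. This intersection is defined over $\ktor$, and its cardinality is bounded independently of $t$. So $\rho$ fixes all points of large degree over $\ktor$. We saw in the proof of Lemma \ref{chunk} that such points generate $\Pic(C)$. Hence $\rho$ acts trivially on $\Pic(C)$, and fixes every point. For a non-constant function $f$, the functions $\rho^*f/f$ and $(\rho^*f-1)/(f-1)$ are then constant. This gives $\rho^*f=f$, and $\rho$ is the identity.
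\end{proof}

\section{Automorphisms of the matroid}\label{secaut}
\begin{proof}[Proof of Corollary \ref{galois}]
Apply Theorem \ref{main} with both curves equal to $C_{\overline{\Q}}$. By the uniqueness statement, $\phi\mapsto\sigma$ is a homomorphism from $G$ to the automorphism group of the scheme $C_{\overline{\Q}}$, with kernel $G_0$. It is surjective, because automorphisms of the scheme preserve principal divisors.

An automorphism of the scheme acts on the field of constants $\overline{\Q}$. The resulting map to $\Gal(\overline{\Q}/\Q)$ is surjective because $C$ is defined over $\Q$. It is injective because $C$ has no non-trivial automorphism over $\overline{\Q}$.
\end{proof}

\end{document}
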